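\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RS}{\mathcal{R}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\FS}{\mathcal{F}}
\newcommand{\TA}{\mathcal{T}}
\newcommand{\AS}{\mathcal{A}}
\newcommand{\SEQ}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\dl}{\m{dl}}
\newcommand{\dc}{\m{dc}}
\newcommand{\rc}{\m{rc}^{\m{i}}}
\newcommand{\ito}{\to_{\m{i}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\code}[1]{\langle #1\rangle}
\newcommand{\Rtri}{\RS_{\m{tri}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Additive Algebras and Polynomial Derivational Complexity}
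\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a resource-free characterisation of the term rewrite systems of polynomial
derivational complexity, as asked for in Problem~107 of the RTA list of open problems.
They are the systems compatible with a monotone algebra on bounded sequences whose
operations lie below $x_1\oplus\dots\oplus x_n\oplus c$, for an associative operation
$\oplus$ that admits a linear doubling map. The characterisation captures the exact degree
and carries over to innermost runtime complexity. We also prove that every complete class
of monotone algebras contains, up to embedding, the term algebra of every non-duplicating
system of polynomial complexity. Hence finite dimension does not suffice, and reduction
orders decidable in polynomial time suffice if and only if $\m{P}=\m{NP}$.
\end{abstract}

\tableofcontents

\section{Introduction}

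The \emph{derivational complexity} of a term rewrite system (TRS for short), introduced by
Hofbauer and Lautemann~\cite{HL89}, maps $n$ to the length of a longest derivation from a
term of size at most $n$. If the start term must be a function applied to values, one obtains
the \emph{runtime complexity}. Polynomial bounds on these functions are usually certified by
restricting a termination technique. This has been done for polynomial
interpretations~\cite{BCMT01}, for matrix interpretations~\cite{MSW08,W10,NZM10,MMNWZ11},
and for path orders. Our starting point is the work of Avanzini and Moser~\cite{AM09}, who
combine polynomial path orders, weak dependency pairs and strongly linear interpretations.

All these criteria are sufficient, and none is necessary. For termination it is known what
the techniques approximate: a TRS terminates if and only if it is compatible with a
well-founded monotone algebra~\cite{Z94}. In Problem~107 of the RTA list~\cite{RTA107}, Moser
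and Zankl ask for a counterpart of this theorem for polynomial derivational complexity. The
characterisation should be \emph{resource free} in the sense of implicit complexity
theory~\cite{BC92}, that is, it should not refer directly to the bound it characterises. They
point out that matrix interpretations fail already on the rule
$\m{k}(x,x)\to\m{k}(\m{a},\m{b})$. We know of no earlier solution.

The following example suggests our answer. Let $\Rtri$ consist of the rule
\[
  \m{f}(x,x)\to\m{g}(x,x,x)
\]
over a signature that also has a constant $\m{a}$. Its derivational complexity is
$\Theta(n^\alpha)$ with $\alpha=\log_2 3$, and no matrix interpretation proves any polynomial
bound for it (Example~\ref{ex:tri}). The tight bound follows if we interpret $\m{f}(x,y)$ as
$x\oplus y\oplus 1$, where
\[
  x\oplus y=(x^{1/\alpha}+y^{1/\alpha})^{\alpha}.
\]
This has the shape of a strongly linear interpretation, with $\oplus$ in place of $+$. Two
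properties of $\oplus$ are responsible for the bound. It is associative, so any sum can be
rebalanced to logarithmic depth. And doubling, $x\mapsto x\oplus x=3x$, is linear, so each
level of a balanced sum costs a constant factor. Neither property mentions a polynomial, the
size of a term or the length of a derivation. That associativity and homogeneity give rise
to power laws is classical, cf.\ Bohnenblust's characterisation of the
$L_p$-norms~\cite{B40}.

We call a monotone algebra on bounded sequences \emph{additive} if its operations are bounded
by such a sum. Our main result (Theorem~\ref{t:main}) is that \emph{a TRS has polynomial
derivational complexity if and only if it is compatible with an additive algebra}. There is
no restriction on the rules, and the norm of the doubling map determines the degree. Strongly
linear and triangular matrix interpretations are additive as they stand. Any other matrix
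interpretation with polynomially bounded values becomes additive, on the values of ground
terms, after adding one coordinate. Theorem~\ref{t:runtime} gives the corresponding result
for innermost runtime complexity.

As in the case of termination, the completeness proof is short and rests on the term algebra.
One would prefer a complete class of more concrete algebras, say of finite dimension or with
an efficiently decidable order. Our second contribution shows that the term algebra cannot be
avoided. Every non-duplicating TRS $\RS$ of polynomial complexity has an extension $\RS'$ of
polynomial complexity such that \emph{every} algebra compatible with $\RS'$ orders the ground
terms of $\RS$ exactly by $\to_\RS^+$ (Theorem~\ref{t:rigid}). A similar statement holds for
proofs by dependency pairs. It follows that some TRS of linear complexity has no
finite-dimensional interpretation, whatever functions are used, and that for another one
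every compatible reduction order is NP-hard. This complements the result of Schnabl and
Simonsen~\cite{SS11} that polynomial derivational complexity is $\Sigma^0_2$-complete. Their
result excludes complete criteria that can be checked effectively, but it puts no constraint
on the algebras themselves.

\medskip
Section~\ref{s:seq} fixes notation and the carrier of our algebras. Section~\ref{s:add}
introduces additive algebras and derives the bounds they induce. Completeness is proved in
Section~\ref{s:compl} and the limits of any complete class in Section~\ref{s:rigid}.
Section~\ref{s:concl} concludes. One technical proof is placed in the Appendix.

\section{Monotone Algebras on Sequences}\label{s:seq}

For background on rewriting see~\cite{BN98}. Signatures and TRSs are finite, and every
signature $\FS$ contains a constant. We write $\TA(\FS)$ for the set of ground terms and $|t|$
for the number of symbols in $t$. A TRS is \emph{non-duplicating} if no variable occurs more
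often in the right-hand side of a rule than in its left-hand side. The \emph{derivation
length} $\dl(t,\to)$ is the supremum of the lengths of the $\to$-derivations from $t$, and
\[
  \dc_\RS(n)=\max\{\dl(t,\to_\RS)\mid t\in\TA(\FS),\ |t|\le n\}.
\]
The restriction to ground terms is harmless, since replacing variables by a constant preserves
sizes and derivations.

A \emph{well-founded monotone algebra} $\AS$ consists of a non-empty set $A$, a well-founded
strict order $>$ on $A$, and operations $f_\AS\colon A^n\to A$ that preserve $>$ in each
argument. We write $[t]$ for the value of a ground term $t$. The algebra is \emph{compatible}
with $\RS$ if, for every rule $l\to r$ and every assignment into $A$, the value of $l$ is
greater than that of $r$. In this case $s\to_\RS t$ implies $[s]>[t]$.

\begin{definition}
Let $\SEQ$ be the set of bounded sequences $x=(x_0,x_1,\dots)$ of non-negative reals. We put
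$\norm{x}=\sup_i x_i$ and $\one=(1,1,\dots)$. We write $x\ge y$ if $x_i\ge y_i$ for all $i$,
and $x>y$ if moreover $x_0\ge y_0+1$. A \emph{sequence algebra} is a well-founded monotone
algebra whose carrier is a subset of $\SEQ$, ordered by $>$. It has \emph{dimension} $k$ if
its elements vanish at all coordinates $i\ge k$.
\end{definition}

This is the order used for matrix interpretations~\cite{EWZ08}. A matrix interpretation is a
sequence algebra with carrier $\mathbb{N}^k$ and operations
$f_\AS(x_1,\dots,x_n)=M_{f,1}x_1+\dots+M_{f,n}x_n+b_f$, where the matrices $M_{f,j}$ and
vectors $b_f$ have natural entries. If a sequence algebra is compatible with $\RS$, then every
step lowers coordinate $0$ by at least one. Hence
\begin{equation}\label{eq:dl}
  \dl(t,\to_\RS)\le [t]_0\qquad\text{for all } t\in\TA(\FS).
\end{equation}

\section{Complexity Analysis Based on Additive Algebras}\label{s:add}

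A map $\delta\colon\SEQ\to\SEQ$ is \emph{linear} if
$\delta(\lambda x+\mu y)=\lambda\delta(x)+\mu\delta(y)$ for all $\lambda,\mu\ge0$. Such a map
preserves $\ge$, because $x\ge y$ means that $x-y\in\SEQ$. From $x\le\norm{x}\one$ we obtain
$\norm{\delta(x)}\le\norm{\delta(\one)}\cdot\norm{x}$.

\begin{definition}\label{d:sum}
A \emph{sum} consists of a binary operation $\oplus$ on $\SEQ$, an element $c\in\SEQ$ and a
linear map $\delta\colon\SEQ\to\SEQ$ such that
\begin{enumerate}
\item $\oplus$ is associative, preserves $\ge$ in both arguments, and $x\oplus y\ge x$, and
\item $\delta(c)\ge c\oplus c$ and $\delta(x\oplus y)\ge\delta(x)\oplus\delta(y)$.
\end{enumerate}
A sequence algebra $\AS$ is \emph{additive} if there is a sum such that
\begin{equation}\label{eq:add}
  f_\AS(x_1,\dots,x_n)\le x_1\oplus\dots\oplus x_n\oplus c
\end{equation}
for all $f\in\FS$ and all $x_1,\dots,x_n$ in the carrier.
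\end{definition}

The second condition says that $\delta$ weakly orients the rules $\m{double}(1)\to1+1$ and
$\m{double}(x+y)\to\m{double}(x)+\m{double}(y)$. The definition has no numerical parameter.
In order to state sharp bounds, we say that a sum, and an algebra that is additive for it, has
\emph{degree} $\alpha$ if $\norm{\delta(\one)}\le2^\alpha$. Throughout, $\alpha\ge1$ is a real
number. Every sum has some degree, as $\delta(\one)$ is a bounded sequence.

We write $n\odot c$ for $c\oplus\dots\oplus c$ with $n\ge1$ summands.

\begin{lemma}\label{l:growth}
For a sum of degree $\alpha$ we have $\norm{n\odot c}\le\norm{c}\cdot(2n)^\alpha$.
\end{lemma}
\begin{proof}
First we show $\delta(n\odot c)\ge 2n\odot c$ by induction on $n$. The case $n=1$ is part of
the definition, and
\[
  \delta((n+1)\odot c)\ge\delta(n\odot c)\oplus\delta(c)\ge(2n\odot c)\oplus(c\oplus c).
\]
Hence $\norm{2^j\odot c}\le2^{j\alpha}\norm{c}$ for all $j$. Choose $j$ with $n\le2^j<2n$. Then
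$n\odot c\le2^j\odot c$, because $x\oplus y\ge x$, and the claim follows.
\end{proof}

\begin{theorem}\label{t:sound}
If $\RS$ is compatible with an additive algebra of degree $\alpha$, then
$\dc_\RS(n)\in O(n^\alpha)$.
\end{theorem}
\begin{proof}
By induction on $t$, inequality~\eqref{eq:add} together with monotonicity and associativity of
$\oplus$ gives $[t]\le|t|\odot c$. Now apply~\eqref{eq:dl} and Lemma~\ref{l:growth}.
\end{proof}

Coordinatewise addition, with any $c$ and $\delta(x)=2x$, is a sum of degree $1$. So strongly
linear interpretations, that is, those of the form
$f_\AS(x_1,\dots,x_n)=x_1+\dots+x_n+c_f$ over $\mathbb{N}$, are additive.

\begin{example}
Consider the rule $\m{k}(x,x)\to\m{k}(\m{a},\m{b})$ from~\cite{RTA107}. As carrier we take the
vectors $(n,1,0)$ and $(n,0,1)$ for $n\in\mathbb{N}$, and we set
\[
  \m{a}_\AS=(0,1,0),\qquad\m{b}_\AS=(0,0,1),\qquad
  \m{k}_\AS(x,y)=(x_0+y_0+x_1y_1+x_2y_2,\,1,\,0).
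\]
Then $\m{k}_\AS(x,x)=(2x_0+1,1,0)>(0,1,0)=\m{k}_\AS(\m{a}_\AS,\m{b}_\AS)$. On the carrier we
have $\m{k}_\AS(x,y)\le x+y+\one$, so the algebra is additive of degree $1$.
\end{example}

The next lemma supplies sums of higher degree.

\begin{lemma}\label{l:standard}
Let $K>0$ and $1\le\alpha_i\le\alpha$ for $i\in\mathbb{N}$. Put
$\nu(x)=\sup_i x_i^{1/\alpha_i}$ and $\gamma(r)=(r^{\alpha_0},r^{\alpha_1},\dots)$. Then
\[
  x\oplus y=\gamma(\nu(x)+\nu(y)),\qquad c=\gamma(K),\qquad\delta(x)_i=2^{\alpha_i}x_i
\]
define a sum of degree $\alpha$. For this sum, \eqref{eq:add} is equivalent to
\begin{equation}\label{eq:nu}
  \nu(f_\AS(x_1,\dots,x_n))\le\nu(x_1)+\dots+\nu(x_n)+K.
\end{equation}
\end{lemma}
\begin{proof}
As $1\le\alpha_i\le\alpha$, the number $\nu(x)$ is finite and the sequence $\gamma(r)$ is
bounded. Both maps are monotone, $\nu(\gamma(r))=r$, and $x\le\gamma(r)$ holds if and only if
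$\nu(x)\le r$. This gives the first condition of Definition~\ref{d:sum} and the equivalence.
The second condition holds with equality, since $\nu(\delta(x))=2\nu(x)$ and
$\delta(\gamma(r))=\gamma(2r)$.
\end{proof}

\begin{example}
A matrix interpretation of dimension $k$ is \emph{triangular}~\cite{MSW08} if all its matrices
are upper triangular with diagonal entries at most $1$. Let $K\ge1$ bound all entries of its
matrices and vectors, and let $\alpha_i=\max\{k-i,1\}$. Put $r=\nu(x_1)+\dots+\nu(x_n)$. For
$i<k$ and $m=k-i$, coordinate $i$ of $f_\AS(x_1,\dots,x_n)$ is at most
\[
  r^m+K(r^{m-1}+\dots+r+1)\le(r+K)^m.
\]
Thus~\eqref{eq:nu} holds and the interpretation is additive of degree $k$. This recovers the
bound $O(n^k)$ of~\cite{MSW08}.
\end{example}

\begin{example}\label{ex:tri}
We return to $\Rtri$, with $\alpha=\log_23$. In dimension $1$ we set
\[
  \m{a}_\AS=0,\qquad\m{g}_\AS(x,y,z)=x+y+z,\qquad
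  \m{f}_\AS(x,y)=(x^{1/\alpha}+y^{1/\alpha}+1)^\alpha.
\]
Both operations have slope at least $1$ in each argument, so they preserve $>$. Moreover
$\m{f}_\AS(x,x)\ge2^\alpha x+1=\m{g}_\AS(x,x,x)+1$. Inequality~\eqref{eq:nu} holds with $K=1$
and all $\alpha_i=\alpha$. Hence the complexity is in $O(n^\alpha)$. Conversely, let
$t_0=\m{a}$ and $t_{i+1}=\m{f}(t_i,t_i)$. Then $|t_i|=2^{i+1}-1$, and outermost rewriting of
$t_i$ takes $(3^i-1)/2$ steps. So the bound is tight.

In a matrix interpretation, $[t]$ is the sum over all positions $p$ of $t$ of the product of
the matrices along the path to $p$, applied to the vector of the symbol at $p$. Each summand
is at most the value of a term of size $O(|p|+1)$, obtained by replacing the subterms off the
path by $\m{a}$. If $[t]_0$ is bounded by a polynomial in $|t|$, it follows that
$[t_i]_0\le2^i\cdot i^{O(1)}$ for large $i$. By~\eqref{eq:dl}, such an interpretation is not
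compatible with $\Rtri$.
\end{example}

\section{Additive Algebras and Polynomial Complexity}\label{s:compl}

An algebra whose values grow polynomially need not satisfy the local
inequality~\eqref{eq:add}. Recording the size of the term in an extra coordinate does not
help, since rewriting may increase sizes and compatibility would be lost. We record instead
the size of a smallest term that \emph{dominates} the given element.

\begin{lemma}\label{l:lift}
Let $\AS$ be a sequence algebra whose operations preserve $\ge$ and in which every element is
the value of a ground term. Suppose that $\norm{[t]}\in O(|t|^\alpha)$. Then $\AS$ is
isomorphic, as an ordered algebra, to an additive algebra of degree $\alpha$. If $\AS$ has
dimension $k$, the latter has dimension $k+1$.
\end{lemma}
\begin{proof}
Choose $K\ge1$ with $\norm{[t]}\le(K|t|)^\alpha$ for all $t$. For $x$ in the carrier put
\[
  w(x)=\min\{|t|\mid t\in\TA(\FS),\ [t]\ge x\}.
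\]
Then $\norm{x}\le(Kw(x))^\alpha$, and $x\ge y$ implies $w(x)\ge w(y)$. If $[t_j]\ge x_j$ for
all $j$, then $[f(t_1,\dots,t_n)]\ge f_\AS(x_1,\dots,x_n)$. Therefore
\begin{equation}\label{eq:w}
  w(f_\AS(x_1,\dots,x_n))\le w(x_1)+\dots+w(x_n)+1.
\end{equation}
Let $\hat x$ result from $x$ by inserting the new coordinate $(Kw(x))^\alpha$ after
coordinate $0$. The map $x\mapsto\hat x$ is injective. As $w$ is monotone, $x>y$ holds if and
only if $\hat x>\hat y$. Transporting the operations along this map gives an isomorphic
sequence algebra. Take the sum of Lemma~\ref{l:standard} with all $\alpha_i=\alpha$. The new
coordinate of $\hat x$ is a largest one, so $\nu(\hat x)=Kw(x)$. Hence~\eqref{eq:nu} follows
from~\eqref{eq:w}.
\end{proof}

The lemma applies in particular to the ground term values of any matrix interpretation of
polynomial growth, whichever of the criteria in~\cite{W10,NZM10,MMNWZ11} is used to establish
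that growth. We arrive at the main result.

\begin{theorem}\label{t:main}
A TRS $\RS$ has polynomial derivational complexity if and only if it is compatible with an
additive algebra. More precisely, for every real $\alpha\ge1$ we have
$\dc_\RS(n)\in O(n^\alpha)$ if and only if $\RS$ is compatible with an additive algebra of
degree $\alpha$.
\end{theorem}
\begin{proof}
Every additive algebra has a degree, so it suffices to prove the second statement. One
direction is Theorem~\ref{t:sound}. For the other, let $\dc_\RS(n)\in O(n^\alpha)$. Reserve
one positive coordinate for each $u\in\TA(\FS)$, and define $\code{t}\in\SEQ$ for ground $t$ by
\[
  \code{t}_0=\dl(t,\to_\RS),\qquad
  \code{t}_u=\begin{cases}1&\text{if }t\to_\RS^*u,\\0&\text{otherwise.}\end{cases}
\]
Any unused coordinate is $0$. If $s\to_\RS t$, then $\code{s}>\code{t}$. If
$\code{s}\ge\code{t}$, then coordinate $t$ shows that $s\to_\RS^*t$. Thus
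$\code{s}\ge\code{t}$ is equivalent to $s\to_\RS^*t$, and $\code{s}>\code{t}$ is equivalent to
$s\to_\RS^+t$. As $\RS$ terminates, the map $t\mapsto\code{t}$ is injective. So we may define
\[
  f_\AS(\code{t_1},\dots,\code{t_n})=\code{f(t_1,\dots,t_n)}.
\]
These operations preserve $>$ and $\ge$, because rewriting is closed under contexts. The
algebra is compatible with $\RS$, because rewriting is closed under substitutions. Finally
$[t]=\code{t}$, and $\norm{\code{t}}=\max\{1,\dl(t,\to_\RS)\}\in O(|t|^\alpha)$.
Lemma~\ref{l:lift} completes the proof.
\end{proof}

We turn to the measure studied in~\cite{AM09}. The root symbols of left-hand sides are
\emph{defined}, and the other symbols are \emph{constructors}. A \emph{value} is a ground term
built from constructors. A \emph{basic} term is a defined symbol applied to values. In a
\emph{constructor TRS}, defined symbols occur in left-hand sides only at the root. A TRS is
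\emph{completely defined} if all ground normal forms are values. We write $\ito$ for innermost
rewriting, and $\rc_\RS(n)$ for the maximum of $\dl(t,\ito)$ over the basic terms of size at
most $n$.

Such a program may produce exponentially large values in polynomially many steps. So for
defined symbols we can only impose~\eqref{eq:add} on the coordinate that counts steps.

\begin{definition}
Let $\AS$ be a sequence algebra and let $V=\{[v]\mid v\text{ a value}\}$. We say that $\AS$ is
\emph{compatible with $\RS$ on values} if it orients all rules strictly for all assignments
into $V$. It is \emph{additive on values} if there is a sum such that, for all arguments in
$V$, inequality~\eqref{eq:add} holds for every constructor, and holds at coordinate $0$ for
every defined symbol.
\end{definition}

\begin{theorem}\label{t:runtime}
Let $\RS$ be a completely defined constructor TRS and let $\alpha\ge1$. Then
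$\rc_\RS(n)\in O(n^\alpha)$ if and only if some sequence algebra is compatible with $\RS$ on
values and additive on values for a sum of degree $\alpha$.
\end{theorem}
\begin{proof}
Suppose that such an algebra exists. An innermost step on a ground term instantiates the
variables of a rule by normal forms, hence by values. So $s\ito t$ implies $[s]>[t]$. As
before, $[v]\le|v|\odot c$ for every value $v$. For a basic term $t$ we obtain
$\dl(t,\ito)\le[t]_0\le(|t|\odot c)_0$, and Lemma~\ref{l:growth} applies.

Conversely, let $\rc_\RS(n)\le(Kn)^\alpha$ with $K\ge1$. Then $\ito$ terminates on all ground
terms. Indeed, an infinite derivation from a smallest non-terminating term would contain a
root step, and the redex of that step would be a non-terminating basic term. By K\"onig's
lemma every ground term has finitely many $\ito$-reducts. Define $\code{t}$ as in the previous
proof, with $\ito$ in place of $\to_\RS$ and with one further coordinate that holds
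\[
  \max\{(K|u|)^\alpha\mid t\ito^*u\}.
\]
This coordinate does not increase along $\ito$, and $\ito$ is closed under contexts. So we
again obtain a sequence algebra, in which $\code{s}>\code{t}$ is equivalent to $s\ito^+t$.

As $\RS$ is a constructor TRS, instantiating a left-hand side by values gives an innermost
redex. Hence the algebra is compatible with $\RS$ on values. Take the sum of
Lemma~\ref{l:standard} with all $\alpha_i=\alpha$. Values are normal forms, so
$\nu(\code{v})=K|v|$ for every value $v$. This gives~\eqref{eq:nu} for constructors. For a
defined symbol $f$ and values $v_1,\dots,v_n$ we have
\[
  \code{f(v_1,\dots,v_n)}_0\le(K(|v_1|+\dots+|v_n|+1))^\alpha
  =(\code{v_1}\oplus\dots\oplus\code{v_n}\oplus c)_0.\qedhere
\]
\end{proof}

\section{Rigid Rewrite Systems}\label{s:rigid}

In this section we show that the use of the term algebra in Theorem~\ref{t:main} is forced.
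We rely on the familiar observation that a derivation $C[t]\to^+C[s]$ forbids $s>t$ in every
compatible algebra. It is used in~\cite{Z94} to separate termination from total termination.
We forbid \emph{all} comparisons that rewriting does not require, with finitely many rules and
without losing the polynomial bound. This is possible because the context may be much larger
than $s$ and $t$. It can therefore pay for the computation which verifies that $s$ does not
rewrite to $t$.

A \emph{word} is a term built from fresh unary symbols, called \emph{letters}, and a fresh
constant $\eps$. A \emph{stack machine} is a TRS with rules
$q(p_1,\dots,p_k)\to q'(r_1,\dots,r_k)$, where $q$ and $q'$ are states. Each $p_i$ is $x_i$,
or $a(x_i)$ for a letter $a$, or $\eps$. The term $r_i$ consists of zero or more letters on top
of $x_i$, or on top of $\eps$ if $p_i=\eps$. Such rules are linear. Stack machines simulate
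Turing machines with polynomial overhead.

Fix a non-duplicating TRS $\RS$ over $\FS$ with $\dc_\RS(n)\in O(n^\alpha)$. Among the letters
are $\#$ and a letter $\bar f$ for each $f\in\FS$. For $t\in\TA(\FS)$, let $\bar t$ be the
word that lists the symbols of $t$ in prefix order. As $\RS$ terminates, $\to_\RS^*$ is
decidable. So there is a deterministic stack machine $M$ with the following behaviour. It does
not read its input beyond the first $\#$. It reaches its final state if and only if the input
begins with $\bar s\,\bar t\,\#$ for some $s,t\in\TA(\FS)$ with $s\not\to_\RS^*t$. In that
case it leaves $\bar t$ and the reversal of $\bar s$ on two output stacks.

\begin{definition}
The TRS $\RS'$ is $\RS\cup\SSS$. The rules of $\SSS$ use a fresh binary symbol ``$:$'',
written infix and associated to the right, and fresh \emph{control symbols}: $\m{h}$,
$\m{peel}$, $\m{build}$ and the states of a stack machine. The arguments of these states are a
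term $x$, which is passed on unchanged, a stack $y$, an auxiliary stack, a clock, and the
stacks of $M$. The \emph{entry rule} is
\[
  \m{h}(x,y)\to q_0(x,y,\eps,\dots,\eps).
\]
From $q_0$ the machine runs three loops in turn, each iteration being a single step.
\begin{enumerate}
\item It moves letters from $y$ to the auxiliary stack, until $y$ is $\eps$.
\item It moves the letters back, until the auxiliary stack is $\eps$. Each letter is also
  pushed onto the input stack of $M$ and onto the clock.
\item It runs $M$, removing one letter from the clock in each step.
\end{enumerate}
In the final state of $M$, a rule leads to $\m{peel}(x:\eps,u,v,y)$, where $u$ and $v$ are the
two output stacks. The remaining rules, for every $n$-ary $f\in\FS$, are
\begin{align*}
  \m{peel}(f(x_1,\dots,x_n):z,\ \bar f(u),\ v,\ y)&\to\m{peel}(x_1:\dots:x_n:z,\ u,\ v,\ y)\\
  \m{peel}(\eps,\eps,v,y)&\to\m{build}(\eps,v,y)\\
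  \m{build}(x_1:\dots:x_n:z,\ \bar f(v),\ y)&\to\m{build}(f(x_1,\dots,x_n):z,\ v,\ y)\\
  \m{build}(x:\eps,\eps,y)&\to\m{h}(x,y).
\end{align*}
\end{definition}

All rules of $\SSS$ are linear. In each of them, control symbols occur at the roots of both
sides and nowhere else.

\begin{lemma}\label{l:swap}
Let $s,t\in\TA(\FS)$ with $s\not\to_\RS^*t$. Then there is a word $y$ such that
$\m{h}(t,y)\to_\SSS^+\m{h}(s,y)$ by root steps.
\end{lemma}
\begin{proof}
The running time of $M$ on $y=\bar s\,\bar t\,\#^k$ is the same for all $k\ge1$. Choose $k$ at
least this running time. The three loops then lead from $\m{h}(t,y)$ to
$\m{peel}(t:\eps,\bar t,v,y)$, where $v$ is the reversal of $\bar s$. The rules for $\m{peel}$
consume $t$ and $\bar t$, and the rules for $\m{build}$ assemble $s$ from $v$.
\end{proof}

A bound for $\RS'$ has to cover all start terms. These include nested and ill-formed machine
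configurations whose arguments are rewritten by $\RS$ while the machine runs. The proof is in
the Appendix.

\begin{lemma}\label{l:bound}
The TRS $\RS'$ has polynomial derivational complexity. If $\alpha=1$, it has linear
derivational complexity.
\end{lemma}

We also treat the dependency pair method~\cite{AG00}. A \emph{reduction pair}
$(\succsim,\succ)$ consists of a preorder closed under contexts and substitutions and a
well-founded order closed under substitutions, with
${\succsim}\cdot{\succ}\cdot{\succsim}\subseteq{\succ}$. A \emph{dependency pair proof} for a
TRS is a finite list of reduction pairs $(\succsim_j,\succ_j)$ with three properties. Each
$\succsim_j$ contains the TRS. The $j$-th pair orients, weakly or strictly, every dependency
pair that no earlier pair orients strictly. Every dependency pair is oriented strictly by some
pair.

\begin{theorem}\label{t:rigid}
Every non-duplicating TRS $\RS$ over $\FS$ of polynomial (respectively linear) derivational
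complexity has an extension $\RS'$ of polynomial (respectively linear) derivational complexity
such that the following hold for all $s,t\in\TA(\FS)$.
\begin{enumerate}
\item In every well-founded monotone algebra compatible with $\RS'$, we have $[s]=[t]$ if and
  only if $s=t$, and $[s]>[t]$ if and only if $s\to_\RS^+t$.
\item In every dependency pair proof for $\RS'$, we have $s\succsim_jt$ for all $j$ if and
  only if $s\to_\RS^*t$.
\end{enumerate}
\end{theorem}
\begin{proof}
The bound on $\RS'$ is Lemma~\ref{l:bound}, and the implications from right to left are
immediate.

For (1), assume $[s]=[t]$ or $[s]>[t]$. If $s\not\to_\RS^*t$, Lemma~\ref{l:swap} gives a word
$y$ with $[\m{h}(t,y)]>[\m{h}(s,y)]$. By monotonicity, $[\m{h}(s,y)]$ is equal to or greater
than $[\m{h}(t,y)]$, a contradiction. Hence $s\to_\RS^*t$. If $[s]>[t]$, then $s\ne t$, so
$s\to_\RS^+t$. If $[s]=[t]$, then also $t\to_\RS^*s$, so $s=t$ by termination.

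For (2), assume $s\not\to_\RS^*t$. All terms in the derivation of Lemma~\ref{l:swap} have
defined roots. Marking the roots gives a non-empty sequence of dependency pair steps from
$\m{h}^\sharp(t,y)$ to $\m{h}^\sharp(s,y)$. Let $j$ be least such that $\succ_j$ orients one
of the dependency pairs used. Then every step of the sequence is oriented by $\succsim_j$ or
$\succ_j$, so $\m{h}^\sharp(t,y)\succ_j\m{h}^\sharp(s,y)$. Now $s\succsim_jt$ would give
$\m{h}^\sharp(s,y)\succsim_j\m{h}^\sharp(t,y)$, which contradicts well-foundedness.
\end{proof}

\begin{corollary}\label{c:dim}
Some linear TRS of linear derivational complexity is compatible with no sequence algebra of
finite dimension.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{t:rigid} to the rule $\m{1}(x)\to\m{0}(x)$, over a signature that also has
one constant. Suppose that $\RS'$ is compatible with an algebra of dimension $k$. We use the
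standard example of order dimension theory~\cite{DM41}. Let $n>\max\{k,2\}$. Among the strings
of length $n$, let $s_i$ have its only $\m{0}$ at position $i$, and let $t_i$ have its only
$\m{1}$ at position $i$. Then $[s_i]>[t_j]$ holds exactly if $i\ne j$.

With $e=(1,0,0,\dots)$, the relation $x>y$ means $x\ge y+e$. So for each $i$ there is a
coordinate $p<k$ with $[s_i]_p<[t_i]_p+e_p$. As $n>k$, two indices $i\ne j$ share such a
coordinate. This gives the contradiction
\[
  [s_i]_p<[t_i]_p+e_p\le[s_j]_p<[t_j]_p+e_p\le[s_i]_p.\qedhere
\]
\end{proof}

A \emph{reduction order} is a well-founded order on terms that is closed under contexts and
substitutions. It is compatible with a TRS if it contains the rules, and it then turns the
ground terms into a compatible algebra.

\begin{corollary}\label{c:np}
There is a linear TRS of linear derivational complexity for which every compatible reduction
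order is NP-hard on ground terms. Consequently, the following statements are equivalent:
\begin{enumerate}
\item every TRS of polynomial derivational complexity is compatible with a reduction order
  that is decidable in polynomial time on ground terms;
\item $\m{P}=\m{NP}$.
\end{enumerate}
\end{corollary}
\begin{proof}
Take a nondeterministic stack machine that accepts SAT in polynomial time, and add a rule that
rewrites every accepting configuration to a constant $\m{yes}$. Give each state one further
argument, and let every rule remove a fresh letter $\tau$ from it. Each step of the resulting
linear TRS $\RS$ lowers the number of occurrences of $\tau$, so $\dc_\RS(n)\le n$. For a
formula $\varphi$, let $s_\varphi$ be the initial configuration with polynomially many letters
$\tau$, enough to complete every run. Then $\varphi$ is satisfiable if and only if
$s_\varphi\to_\RS^+\m{yes}$. By Theorem~\ref{t:rigid}, this is equivalent to
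$s_\varphi>\m{yes}$ in every reduction order compatible with $\RS'$. This proves the first
claim and shows that (1) implies (2).

Conversely, for any TRS of polynomial derivational complexity, $\to^+$ is a compatible
reduction order. It belongs to $\m{NP}$ by the usual sharing argument, cf.~\cite{AM10}.
Represent terms as maximally shared graphs. A step at position $p$ adds at most $|p|+O(1)$
nodes and increases the depth by $O(1)$. So a derivation of polynomial length can be guessed
and checked in polynomial time. Hence (2) implies (1).
\end{proof}

By Theorem~\ref{t:rigid}(2), both arguments extend to dependency pair proofs. The system of
Corollary~\ref{c:dim} has no such proof whose preorders compare finite-dimensional real
vectors coordinatewise (concatenate the vectors and take $e=0$). Unless $\m{P}=\m{NP}$, the
system of Corollary~\ref{c:np} has none whose preorders are decidable in polynomial time.

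\section{Conclusion}\label{s:concl}

Additive algebras characterise polynomial derivational complexity in the way that well-founded
monotone algebras characterise termination. They arise from strongly linear interpretations by
passing to bounded sequences and keeping only the monotonicity and associativity of addition
and the linearity of doubling. The characterisation is exact for every real degree
$\alpha\ge1$, and it extends to the innermost runtime complexity of completely defined
constructor TRSs.

It is not a decision procedure, and by~\cite{SS11} no complete criterion can be one.
Theorem~\ref{t:rigid} shows further that every complete class of algebras must include
infinite-dimensional and NP-hard orders. We proved that theorem for non-duplicating systems
only. In finite dimension, additive algebras already give tight bounds that matrix
interpretations cannot give, as $\Rtri$ shows. We have not implemented a search for them.

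\appendix
\section{Appendix}

\subsection*{Proof of Lemma~\ref{l:bound}}

All rules of $\RS'$ are non-duplicating, so each step increases the size of a term by at most
a constant. We call a ground term a \emph{block} if it has no control symbol below the root.
Reducts of blocks are blocks. We bound the $\SSS$-steps and then the $\RS$-steps in a
derivation from a block, and finally treat arbitrary terms. Constants hidden in the
$O$-notation depend on $\RS'$ only.

\begin{lemma}\label{l:passes}
A derivation from a block of size $m$ applies the entry rule at most twice and has $O(m)$
steps from $\SSS$.
\end{lemma}
\begin{proof}
All $\SSS$-steps take place at the root. Cut the derivation before each application of the
entry rule, and call the pieces \emph{passes}. The first pass may start in any configuration.

Consider a pass that begins with the entry rule and returns to the root symbol $\m{h}$. The
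first loop ends only when its stack is $\eps$, and all other stacks start as $\eps$. So from
then on all stacks of the machine are words, to which $\RS$ does not apply. Let $y$ be the
word restored by the second loop. As $M$ reaches its final state, $y$ begins with
$\bar s\,\bar t\,\#$, where $s\not\to_\RS^*t$. The rules for $\m{build}$ start from an empty
list and read the reversal of $\bar s$. Steps of $\RS$ may intervene, but by induction every
entry of the list is an $\RS$-reduct of the corresponding subterm of $s$. So the pass ends in
$\m{h}(s',y)$ with $s\to_\RS^*s'$.

Suppose that the next pass reaches $\m{peel}$. As $M$ is deterministic, it does so in a term
$\m{peel}(s'':\eps,\bar t,v,y)$ with $s\to_\RS^*s''$. Now for $u_i,t_i\in\TA(\FS)$, if
\[
  \m{peel}(u_1:\dots:u_k:\eps,\ \bar t_1\cdots\bar t_k,\ v,\ y)
\]
rewrites to $\m{peel}(\eps,\eps,v,y)$ without changing its root symbol, then
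$u_i\to_\RS^*t_i$ for all $i$. This follows by induction on the length of the derivation. An
$\RS$-step replaces some $u_i$ by a reduct. A root step requires $u_1$ and $t_1$ to have the
same root and replaces both by their arguments. Since $s''\not\to_\RS^*t$, the pass never
leaves $\m{peel}$. Thus the entry rule is applied at most twice, and there are at most three
passes.

A pass runs through at most five loops: the three loops of the machine and those of $\m{peel}$
and $\m{build}$. Each iteration of a loop removes a letter from a fixed argument to which that
loop adds nothing. An $\RS$-step does not increase the number of letters in any argument, as
$\RS$ is non-duplicating and its rules contain no letters. So the number of iterations is at
most the number of letters present when the loop starts. Each $\SSS$-step adds $O(1)$ letters.
As the derivation runs through at most fifteen loops, the bound follows.
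\end{proof}

A \emph{peeling step} is a step with the first of the four displayed rule schemes for
$\m{peel}$ and $\m{build}$, and a \emph{building step} is a step with the third. These are the
only rules of $\SSS$ that contain symbols of $\FS$.

\begin{lemma}\label{l:stretch}
Consider a finite derivation from a ground term of size $m$ with $k$ steps from $\SSS$. If it
has no building step, or no peeling step, then it has $O((m+k)^\alpha)$ steps from $\RS$.
\end{lemma}
\begin{proof}
Fix a constant $\m{a}\in\FS$. Take a maximal connected set of positions labelled by symbols of
$\FS$, and replace the subterms hanging below it by $\m{a}$. We call the resulting term of
$\TA(\FS)$ a \emph{layer}. The layers of a term of size $m$ have total size at most $m$.

An $\RS$-step takes place in one layer $L$ and induces a step $L\to_\RS L'$. This also holds
for rules that are not left-linear, because equal subterms remain equal under the replacement.
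Either $L'$ takes the place of $L$, or the layer disappears by a collapsing step. No layers
are merged. As $\RS$ is non-duplicating, the multiset of the other layers does not grow. An
$\SSS$-step that is neither a peeling nor a building step only moves or erases layers.

Suppose that there is no building step. Let $\Psi$ be the sum of $\dl(L,\to_\RS)$ over all
layers $L$. Initially $\Psi\in O(m^\alpha)$, as $\alpha\ge1$. Every $\RS$-step lowers $\Psi$.
A peeling step replaces a layer $f(L_1,\dots,L_n)$ by some of the $L_i$, and
$\sum_i\dl(L_i,\to_\RS)\le\dl(f(L_1,\dots,L_n),\to_\RS)$. So no $\SSS$-step raises $\Psi$, and
the bound follows.

Suppose that there is no peeling step. We maintain a multiset of $\RS$-derivations in
$\TA(\FS)$. Each current layer is assigned its own member, which ends in that layer. Initially
each layer is assigned the empty derivation. An $\RS$-step extends the derivation of its layer
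by the induced step. When a layer disappears, its derivation stays in the multiset. A building
step creates a layer $f(L_1,\dots,L_n)$, where each $L_i$ is a former layer or a new
occurrence of $\m{a}$. In the first case we have a derivation $o_i\to_\RS^{j_i}L_i$, and in
the second we take $o_i=\m{a}$ and $j_i=0$. We replace these derivations by the single
derivation
\[
  f(o_1,\dots,o_n)\to_\RS^{j_1+\dots+j_n}f(L_1,\dots,L_n).
\]
At all times, the lengths of the derivations in the multiset add up to the number of
$\RS$-steps performed. The sizes of their start terms add up to at most $m+O(k)$. As
$\alpha\ge1$, the total length is in $O((m+k)^\alpha)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:bound}]
Consider a finite derivation from a block of size $m$. By Lemma~\ref{l:passes} it has at most
three passes and $O(m)$ steps from $\SSS$. Within a pass, all peeling steps precede all
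building steps. So the derivation splits into at most six pieces to which
Lemma~\ref{l:stretch} applies. If a piece starts in a term of size $m'$, then its length and
the size of its last term are in $O((m'+m)^\alpha)$. Hence every block $B$ satisfies
$\dl(B,\to_{\RS'})\in O(|B|^\beta)$ with $\beta=\alpha^6$.

Now let $u$ be an arbitrary ground term. For the root of $u$, and for every other position
that carries a control symbol, take the subterm at that position and replace its maximal
proper subterms with a control symbol at the root by $\eps$. This yields a multiset of blocks
of total size at most $2|u|$. Let $\Phi(u)$ be the sum of their derivation lengths. Then
$\Phi(u)\in O(|u|^\beta)$.

No rule of $\RS'$ has a control symbol below the root of either side. So a step from $u$
induces a step in one of its blocks; again, equal subterms remain equal under the replacement.
That block is replaced by its reduct, or it disappears if a collapsing rule at the root of $u$
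exposes a control symbol. No blocks are merged, because $\SSS$ rewrites control symbols into
control symbols. The multiset of the other blocks does not grow, because $\RS'$ is
non-duplicating. Hence every step lowers $\Phi$, and $\dc_{\RS'}(n)\in O(n^\beta)$. For
$\alpha=1$ we have $\beta=1$.
\end{proof}

\end{document}
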